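\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title[A short proof of spectral stability for hypergraphs]{A short proof of the spectral stability theorem for hypergraphs, with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral stability theorem of Zheng, Li and Fan says that, under a growth condition, the $\F$-free hypergraphs of largest $\alpha$-spectral radius have large minimum degree. We give a short proof from first principles. Sampling vertices shows that the eigenvector is nearly constant, and then the cost of deleting a vertex can be read off from its degree. The proof does not assume Nikiforov's theorem on the spectral Tur\'an density, on which the original proof relies. It also needs only a weaker growth condition, whose constant we show to be best possible.
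\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$ and a real $\alpha>1$, and put
\[
q=\frac{\alpha}{\alpha-1},\qquad \beta=k-\frac k\alpha=\frac kq>0 .
\]
The \emph{$\alpha$-spectral radius} of a $k$-uniform hypergraph ($k$-graph) $H$ is
\[
\lambda(H)=\max_{\|x\|_\alpha=1}P_H(x),\qquad\text{where}\quad P_H(x)=k!\sum_{e\in E(H)}\prod_{v\in e}x_v .
\]
Let $\F$ be a finite or infinite family of $k$-graphs, and let $\ex(n,\F)$ be the largest number of edges in an $\F$-free $k$-graph on $n$ vertices. We assume throughout that the Tur\'an density $\pi=\lim_n\ex(n,\F)/\binom nk$ is positive. Fix $0<\e<1$. Let $\G_n$ be the set of $n$-vertex $\F$-free $k$-graphs with minimum degree at least $(1-\e)\pi\binom n{k-1}$, and put
\[
\mu_n=\max\{\lambda(G):G\in\G_n\},\qquad
s_n=\max\{\lambda(H):H\text{ is $\F$-free on $n$ vertices}\}.
\]

\begin{theoremA}[Zheng, Li and Fan {\cite[Theorem 3.1]{ZLF}}]
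Let $\e'=\e\pi(\alpha-1)/(2k\alpha)$. Suppose that $\mu_n-\mu_{n-1}\ge(1-\e')\beta\pi n^{\beta-1}$ for all large $n$. Then, for all large $n$, every $n$-vertex $\F$-free $k$-graph $H$ satisfies $\lambda(H)\le\mu_n$, and equality implies $H\in\G_n$.
\end{theoremA}

\subsection*{Previous work}
Theorem A extends a criterion of Keevash, Lenz and Mubayi \cite{KLM}. The only proof of it that we know is the one in \cite{ZLF}, which follows the scheme of \cite{KLM}. It first uses the inequalities of H\"older, Maclaurin and Bernoulli to show that a vertex of small degree forces a small eigenvector entry somewhere. It then deletes vertices of least entry one after another, and estimates a product of losses to show that this process stops in time. It also uses, as a black box, Nikiforov's theorem that $s_n=(\pi+o(1))n^\beta$ \cite[Theorem 12]{N}.

Later papers keep the passage through the least entry. Liu \cite{L} extends the criterion of \cite{KLM} to generalized Tur\'an problems. Zheng, Li and Su \cite{ZLS} remove the growth condition for the special families that are degree-stable with respect to a pattern. Zheng, Jin, Chen and Zhang \cite{ZJCZ} treat disjoint unions of colour-critical graphs.

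\subsection*{What is new}
We give a short, self-contained proof of the following stronger statement.

\begin{theorem}\label{main}
Let $c>(1-\e)^{q}$, and suppose that
\begin{equation}\label{growth}
\mu_n-\mu_{n-1}\ge c\,\beta\pi n^{\beta-1}\qquad\text{for all large }n.
\end{equation}
Then, for all large $n$, every $n$-vertex $\F$-free $k$-graph $H$ satisfies $\lambda(H)\le\mu_n$, and equality implies $H\in\G_n$.
\end{theorem}

Theorem A is the case $c=1-\e'$, because $1-\e'>1-\e>(1-\e)^q$.

The whole proof is in Section \ref{sec:proof}. The new step is a sampling argument which shows that the eigenvector of a near-extremal hypergraph is nearly constant, and which reproves Nikiforov's asymptotic formula on the way. The eigenvalue equation then expresses each entry in terms of the degree. So we can delete the vertex of small degree itself, and the least-entry lemma and its auxiliary constants disappear. A single comparison of $s_n-\mu_n$ with $s_{n-1}-\mu_{n-1}$ replaces the deletion process and the product estimate.

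Three ingredients have known sources, although we assume no result from them. The sampling is a weighted form of the averaging argument of Katona, Nemetz and Simonovits \cite{KNS}. The one-line inequality \eqref{delete} appears in \cite{KLM}. The last step is an instance of Simonovits's progressive induction \cite{S}. For exactly extremal hypergraphs, near-constancy of the eigenvector has been studied in \cite{CDS,N,ZLS}.

Section \ref{sec:sharp}, which is not needed for the proof, shows that Theorem \ref{main} fails for every $c<(1-\e)^q$.

\section{The proof}\label{sec:proof}

A \emph{principal vector} of $H$ is a vector $x\ge0$ with $\|x\|_\alpha=1$ and $P_H(x)=\lambda(H)$. One always exists. For a vertex $u$ let
\[
L_u(x)=\frac1k\,\frac{\partial P_H}{\partial x_u}(x)=\sum x_{v_1}\cdots x_{v_{k-1}},
\]
where the sum is over the $(k-1)!\deg(u)$ ordered tuples that form an edge with $u$. Since $\sum_v|x_v|^\alpha$ is continuously differentiable, Lagrange multipliers give, for a principal vector $x$,
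\begin{equation}\label{eigen}
L_u(x)=\lambda(H)\,x_u^{\alpha-1}\qquad\text{for every vertex }u.
\end{equation}
(To identify the multiplier, multiply by $x_u$ and sum over $u$.)

Call a sequence of $\F$-free $k$-graphs $H$, with orders $n\to\infty$, \emph{near-extremal} if $\lambda(H)\ge(\pi-o(1))n^\beta$. The constant vector gives $s_n\ge k!\ex(n,\F)n^{-k/\alpha}=(\pi+o(1))n^\beta$, so any sequence with $\lambda(H)=s_n$ is near-extremal.

In the next two lemmas, $H$ runs through a near-extremal sequence, $\lambda=\lambda(H)$, $x$ is a principal vector, and $y=n^{1/\alpha}x$. Thus $\sum_v y_v^\alpha=n$, and $\sum_v y_v\le n$ by convexity.

\begin{lemma}\label{flat}
We have $\lambda=(\pi+o(1))n^\beta$ and $\sum_v|y_v-1|=o(n)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sum_v x_v$. Then $\lambda\le\sigma^k\le n^\beta$, and in particular $\sigma\to\infty$. Fix $m\ge k$ and sample $m$ vertices independently, each equal to $v$ with probability $x_v/\sigma$. Any given $k$ samples form an edge with probability $\lambda/\sigma^k$. Any given two coincide with probability at most $1/\sigma$, since every $x_v\le1$. If no two coincide, the samples span at most $\ex(m,\F)$ edges. Computing the expected proportion of $k$-sets of samples that form an edge, we get
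\[
\frac{\lambda}{\sigma^k}\le\frac{\ex(m,\F)}{\binom mk}+\binom m2\frac1\sigma .
\]
Letting $n\to\infty$ and then $m\to\infty$ gives $\limsup\lambda/\sigma^k\le\pi$. Hence
\[
(\pi-o(1))n^\beta\le\lambda\le(\pi+o(1))\sigma^k\le(\pi+o(1))n^\beta .
\]
This proves the first claim. As $\pi>0$, it also gives $\sigma^k=(1-o(1))n^\beta$, that is, $\sum_v y_v=n-o(n)$.

The function $\varphi(t)=t^\alpha-1-\alpha(t-1)$ is convex on $[0,\infty)$, zero at $1$, and positive elsewhere. So for each $\eta\in(0,1)$ we have $|t-1|\le\eta+C_\eta\varphi(t)$ for all $t\ge0$, with $C_\eta=\eta/\min\varphi(1\pm\eta)$. Since $\sum_v\varphi(y_v)=\alpha(n-\sum_v y_v)=o(n)$, we obtain $\sum_v|y_v-1|\le\eta n+o(n)$ for every such $\eta$.
\end{proof}

Write $\deg(u)=t_u\,\pi\binom n{k-1}$, so that $0\le t_u\le1/\pi$.

\begin{lemma}\label{cost}
Uniformly over the vertices $u$ of $H$,
\[
y_u^\alpha=t_u^{\,q}+o(1)\qquad\text{and}\qquad
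\lambda(H)-\lambda(H-u)\le\bigl(t_u^{\,q}+o(1)\bigr)\beta\pi n^{\beta-1}.
\]
\end{lemma}

\begin{proof}
In the sum $L_u(y)=\sum y_{v_1}\cdots y_{v_{k-1}}$, replace the $k-1$ factors by $1$, one position at a time. Since $\sum_v y_v\le n$, each step changes the sum by at most $n^{k-2}\sum_v|y_v-1|=o(n^{k-1})$. Therefore
\begin{equation}\label{link}
L_u(y)=(k-1)!\deg(u)+o(n^{k-1})=(\pi t_u+o(1))n^{k-1}.
\end{equation}
In terms of $y$, equation \eqref{eigen} reads $n^{1-k}L_u(y)=\lambda n^{-\beta}y_u^{\alpha-1}$. As $\lambda n^{-\beta}\to\pi$, we get $y_u^{\alpha-1}=t_u+o(1)$. Raising this to the power $q$ gives the first claim.

Put $z=x_u^\alpha=y_u^\alpha/n=O(1/n)$. By \eqref{eigen}, the edges through $u$ contribute $kx_uL_u(x)=kz\lambda$ to $P_H(x)$. Restricting $x$ to $H-u$ and normalizing therefore gives
\begin{equation}\label{delete}
\lambda(H-u)\ge\lambda\,\frac{1-kz}{(1-z)^{k/\alpha}}=\lambda\bigl(1-\beta z+O(n^{-2})\bigr).
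\end{equation}
The second claim follows, since $\lambda z=(t_u^{\,q}+o(1))\pi n^{\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call $n$ \emph{bad} if some $n$-vertex $\F$-free $H$ with $\lambda(H)=s_n$ lies outside $\G_n$. The conclusion holds for every $n$ that is not bad, so suppose that infinitely many $n$ are bad. Put $g_n=s_n-\mu_n\ge0$, and note that $g_n>0$ forces $n$ to be bad.

For each bad $n$ choose such an $H$, and a vertex $u$ of $H$ with $t_u<1-\e$. As $H-u$ is $\F$-free, Lemma \ref{cost} gives
\[
s_n-s_{n-1}\le\lambda(H)-\lambda(H-u)\le\bigl((1-\e)^q+o(1)\bigr)\beta\pi n^{\beta-1}
\]
along the bad $n$. Subtracting this from \eqref{growth}, we find $\kappa>0$ and $N$ such that
\[
g_{n-1}\ge g_n+\kappa n^{\beta-1}\qquad\text{for every bad }n>N.
\]
In particular, if $n>N$ is bad, then $g_{n-1}>0$, so $n-1$ is bad too. Hence every $n>N$ is bad. Summing gives $g_N\ge\kappa\sum_{n>N}n^{\beta-1}=\infty$, a contradiction.
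\end{proof}

This completes the proof of Theorem \ref{main}, and hence of Theorem A.

\section{The constant is best possible}\label{sec:sharp}

\begin{proposition}\label{sharp}
For all $k\ge2$, $\alpha>1$, $0<\e<1$ and $0<c<(1-\e)^q$, there is a family $\F$ with $\pi=k!/k^k$ such that \eqref{growth} holds, but $s_n>\mu_n$ for infinitely many $n$.
\end{proposition}

Our family is infinite. We make no claim about sharpness for finite families, or about the boundary case $c=(1-\e)^q$. The only outside result used is that there are $4$-regular graphs of arbitrarily large girth \cite{ES}.

Write $U_n=\beta\pi n^{\beta-1}$. We first note a converse to Lemma \ref{cost}: if $H$ has $n$ vertices and $H-u$ runs through a near-extremal sequence, then
\begin{equation}\label{add}
\lambda(H)\ge\lambda(H-u)+(t_u^{\,q}+o(1))U_n .
\end{equation}
To see this, extend a principal vector of $H-u$ by $x_u=t_u^{1/(\alpha-1)}n^{-1/\alpha}$. Lemma \ref{flat} and the computation \eqref{link} give $P_H(x)=\lambda(H-u)+(k\pi t_u^{\,q}+o(1))n^{\beta-1}$. Dividing by $\|x\|_\alpha^k=(1+t_u^{\,q}/n)^{k/\alpha}$ gives \eqref{add}.

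\begin{proof}[Proof of Proposition \ref{sharp}]
\emph{The family.}
Put $\pi=k!/k^k$. Choose $c'$ with $c<c'<(1-\e)^q$, and let $\gamma=1+(1-c')/q\in(1,2)$. Set $n_0=2$. For $i\ge1$, take a connected $4$-regular graph of girth greater than $n_{i-1}$, and let $m_i>n_{i-1}$ be its order. Let $Q_i$ be a connected spanning subgraph with $\lfloor\gamma m_i\rfloor$ edges, and put $n_i=km_i+1$.

A \emph{model} over a graph $Q$ is a $k$-graph with disjoint parts $V_1=V(Q),V_2,\dots,V_k$. Its edges are all transversals of the parts, together with the \emph{extra} edges $\{a,b,v_3,\dots,v_k\}$, where $ab\in E(Q)$ and $v_j\in V_j$. If $Q$ has maximum degree at most $4$, an $n$-vertex model has $O(n^{k-1})$ extra edges, of which $O(n^{k-2})$ contain any given vertex.

Call an $n$-vertex $k$-graph \emph{admissible} if, for some $i$, it embeds in a model over $Q_i$ and
\[
\text{either } n<n_i,\quad\text{or } n=n_i \text{ and its minimum degree is less than }(1-\e)\pi\tbinom n{k-1}.
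\]
Subgraphs of admissible $k$-graphs are admissible. So if $\F$ consists of the inadmissible $k$-graphs, then $\F$-free means admissible. Every $k$-partite $k$-graph is admissible, and every admissible one is $k$-partite apart from $O(n^{k-1})$ edges. Hence $\F$ does have Tur\'an density $\pi$.

\smallskip
\emph{The spectral radius of a model.}
By H\"older's inequality and AM--GM, the complete $k$-partite $k$-graph $K$ on $n$ vertices with parts $V_1,\dots,V_k$ has
\[
\lambda(K)=\pi n^\beta\prod_{j=1}^k\bigl(k|V_j|/n\bigr)^{1/q}\le\pi n^\beta .
\]
The product is $1-O(n^{-2})$ if all $|V_j|=n/k+O(1)$. It tends to $1$ only if all $|V_j|=n/k+o(n)$.

Let $J$ run through a near-extremal sequence of models over graphs $Q$ of maximum degree at most $4$, and let $K$ be $J$ without its extra edges. By Lemma \ref{cost}, a principal vector of $J$ has entries $O(n^{-1/\alpha})$, so $\lambda(K)\ge\lambda(J)-O(n^{\beta-1})$. Thus $K$ is near-extremal, all parts have size $n/k+o(n)$, and $t_v=1+o(1)$ for every vertex $v$, in both $J$ and $K$. By Lemma \ref{cost} again, the principal vectors of both have all entries $(1+o(1))n^{-1/\alpha}$. Using each as a test vector for the other hypergraph, we get
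\[
\lambda(J)-\lambda(K)=(1+o(1))\,k!\,|E(Q)|\,|V_3|\cdots|V_k|\,n^{-k/\alpha}.
\]
Since $k=q\beta$, it follows that
\begin{equation}\label{model}
\lambda(J)\le\pi n^\beta+\Bigl(q\,\frac{|E(Q)|}{|V(Q)|}+o(1)\Bigr)U_n,
\quad\text{with equality if all }|V_j|=n/k+O(1).
\end{equation}

\smallskip
\emph{The growth condition holds.}
Each member of $\G_n$ is a spanning subgraph of a model over a subgraph of some $Q_j$ with $n<n_j$, and that model also lies in $\G_n$. So $\mu_n=\lambda(J_n)$ for such a model $J_n$. The sequence $J_n$ is near-extremal, because $\G_n$ contains the balanced complete $k$-partite $k$-graph for large $n$.

Suppose that $n$ is large and is not one of the $n_i$. Adding a vertex to the part $V_2$ of $J_{n-1}$ gives an admissible model with all $t_v=1+o(1)$, which therefore lies in $\G_n$. By \eqref{add}, $\mu_n-\mu_{n-1}\ge(1+o(1))U_n\ge cU_n$.

Now let $n=n_i$. By the girth condition, $J_n$ is a model over a forest. Conversely, $Q_{i+1}$ contains a tree on $m_i$ vertices, and an $n$-vertex model over this tree with parts of size $m_i$ or $m_i+1$ lies in $\G_n$. So \eqref{model} gives
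\[
\mu_n=\pi n^\beta+(q+o(1))U_n .
\]
The model $J_{n-1}$ is over a forest, or over a subgraph of $Q_i$ with $(1+o(1))m_i$ vertices. In both cases $|E(Q)|/|V(Q)|\le\gamma+o(1)$. Since $\pi n^\beta-\pi(n-1)^\beta=(1+o(1))U_n$ and $q\gamma=q+1-c'$, we obtain
\begin{equation}\label{drop}
\mu_{n-1}\le\pi(n-1)^\beta+(q\gamma+o(1))U_n=\mu_n-(c'+o(1))U_n .
\end{equation}
As $c'>c$, this completes the proof of \eqref{growth}.

\smallskip
\emph{The conclusion fails.}
Let $n=n_i$, and let $J$ be the model over $Q_i$ with all parts of size $m_i$. By \eqref{model} and the equality in \eqref{drop}, $\lambda(J)=\mu_n-(c'+o(1))U_n$. Add a vertex $u$ to $V_2$, and keep only $\lceil(1-\e)\pi\binom n{k-1}\rceil-1$ of its edges. The resulting $k$-graph $H$ is admissible and has $t_u=1-\e+o(1)$. By \eqref{add},
\[
s_n\ge\lambda(H)\ge\mu_n+\bigl((1-\e)^q-c'+o(1)\bigr)U_n>\mu_n
\]
for all large $i$.
\end{proof}

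\end{document}
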